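\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand\IQ{\mathbb{Q}}
\newcommand\cO{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{On heights, discriminants and the Northcott property\\ in extensions of finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L/F$ be a Galois extension of number fields of degree $n$, contained in a Galois extension of $\IQ$ of finite exponent and generated by numbers of height at most $T$. We prove that the logarithm of its relative root discriminant is bounded by a polynomial in $T$ and $\log n$. The bound from Silverman's inequality is linear in $n$. Nothing is assumed about the Galois group apart from its exponent.

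We deduce a criterion for the Northcott property which extends results of Bombieri--Zannier and Checcoli--Widmer to large classes of non-abelian extensions, solvable or not.
\end{abstract}

\section{Introduction}
Let $h$ be the absolute logarithmic Weil height. Following Bombieri and Zannier \cite{BZ}, a field of algebraic numbers has the \emph{Northcott property}, or \emph{property (N)}, if for each $T$ only finitely many of its elements have height at most $T$. Number fields have it by Northcott's theorem.

Let $K^{(d)}$ denote the field generated by all numbers of degree at most $d$ over $K$, and $K_{\rm ab}$ the largest subfield of $K$ that is abelian over $\IQ$. Bombieri and Zannier proved property (N) for ${\IQ^{(d)}}_{\rm ab}$ and raised the following problem.

\medskip\noindent
\textbf{Question 1} (Bombieri--Zannier): Does property (N) hold for $\IQ^{(d)}$, or even for every Galois extension of $\IQ$ of finite exponent?
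\medskip

Our starting point is the following pair of results from \cite{CW}.

\begin{teo}[Checcoli--Widmer, 2013]\label{CW}
(a) If $K/\IQ$ is Galois of finite exponent, then so is $K^{(d)}/\IQ$, and ${K^{(d)}}_{\rm ab}$ has property (N).

(b) Any sequence of finite solvable groups can be realized by linearly disjoint Galois extensions of $\IQ$ whose compositum has property (N).
\end{teo}

Checcoli and Fehm \cite{CF} later obtained realizations as in (b) from the splitting of primes alone. Man, Technau, Widmer and Yatsyna \cite{MTWY} proved property (N) for certain rings generated by maximal orders of bounded degree. Kala \cite{Kala} showed that in finite exponent it suffices to bound the primes ramified by elements of bounded height, and gave new non-abelian examples inside $\IQ^{(3)}$ and $\IQ^{(4)}$. A positive answer to Question 1 was announced by Castillo \cite{Cas}, but the later papers \cite{MTWY,Kala} describe the question as open, already for $\IQ^{(3)}$.

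For an extension $L/F$ of number fields with relative discriminant $\Delta_{L/F}$, put
$$\delta(L/F)=\frac{\log N_{F/\IQ}(\Delta_{L/F})}{[L:\IQ]}.$$
Suppose $L/F$ has degree $n$ and is generated by numbers of height at most $T$. Silverman's inequality \cite[Theorem 2]{Sil}, applied to one generator at a time, gives
\begin{equation}\label{sil}
\delta(L/F)\le 2(n-1)T+\log n .
\end{equation}
This estimate underlies Widmer's criteria for property (N) \cite{W1,W2}, and through them Theorem \ref{CW}(b). Because of the factor $n$, those criteria need a great deal of ramification in steps of small degree.

\medskip\noindent
\textbf{Question 2}: Can the factor $n$ in \eqref{sil} be substantially reduced in all extensions of finite exponent?
\medskip

Our main result replaces it by a power of $\log n$.

\begin{teo}\label{main}
For every positive integer $e$ there is a constant $C=C(e)\geq 1$ with the following property. Let $F\subseteq L$ be number fields contained in a Galois extension of $\IQ$ of exponent dividing $e$. Suppose $L/F$ is Galois of degree $n$ and is generated by numbers of height at most $T$, where $T\ge1$. Then
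$$\delta(L/F)\le C\,T^{e+1}(\log 2n)^{C}.$$
\end{teo}

The constant does not depend on $F$. A power of $\log n$ is necessary, and for Galois extensions of unrestricted exponent no such bound holds; see Section \ref{remarks}.

For a finite Galois extension $M\ne\IQ$ of $\IQ$ of exponent dividing $e$, set
$$\gamma(M)=\max_{F\subsetneq M}\frac{\delta(M/F)}{(\log 2[M:F])^{C(e)}} .$$

\begin{teo}\label{crit}
Let $L/\IQ$ be Galois of exponent dividing $e$. Suppose that for every $B$ only finitely many finite Galois subextensions $M\neq\IQ$ satisfy $\gamma(M)\le B$. Then $L$ has property (N).
\end{teo}

In Widmer's criterion \cite{W2} the denominator is the degree $[M:F]$ itself. Here are two more concrete consequences of Theorem \ref{main}. For a Galois extension $L/\IQ$, let $I_p$ be the closed subgroup of $\Gal(L/\IQ)$ generated by all inertia groups above the prime $p$.

\begin{corol}\label{cor1}
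There is $c=c(e)>0$ such that a Galois extension $L/\IQ$ of exponent dividing $e$ has property (N) whenever
$$|I_p|\le\exp\big((\log p)^{c}\big)$$
for all but finitely many $p$.
\end{corol}

If $L/\IQ$ is abelian, then $|I_p|\le e$ for $p>e$. So the Northcott property in Theorem \ref{CW}(a) is a special case in which $|I_p|$ stays bounded. The next statement concerns composita, as in Theorem \ref{CW}(b), but asks for neither solvability nor linear disjointness.

\begin{corol}\label{cor2}
Let $\{K_m\}_m$ be finite Galois extensions of $\IQ$ of exponent dividing $e$, and let $c$ be as in Corollary \ref{cor1}. Suppose that for all but finitely many $p$,
$$\sum_{m:\ p\text{ ramifies in }K_m}\log [K_m:\IQ]\le(\log p)^{c}.$$
Then the compositum of the $K_m$ has property (N). In particular, a family of fields of degree at most $d$ generates a field with property (N) if each large prime $p$ ramifies in at most $(\log p)^{c'}$ of its members, where $c'=c'(d)>0$.
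\end{corol}

These two corollaries limit how often a single prime may ramify. One may wonder whether this can be avoided.

\medskip\noindent
\textbf{Question 3}: Can property (N) be deduced from sparseness alone, however the ramified primes are shared among the subfields?
\medskip

We give two positive answers.

\begin{corol}\label{cor3}
For all $e$ and $j$ there is $c>0$ with the following property. Let $S$ be a set of primes with at most $(\log X)^c$ elements up to $X$, for all large $X$. Then the compositum of all nilpotent extensions of $\IQ$ of class at most $j$ and exponent dividing $e$, unramified at the primes outside $S$, has property (N).
\end{corol}

\begin{corol}\label{cor4}
For every $d$ there is $c>0$ with the following property. Let $L\subseteq\IQ^{(d)}$ be Galois over $\IQ$. Suppose that for all large $X$ at most $(\log X)^c$ subfields of $L$ have degree at most $(d!)^2$ and discriminant at most $X$ in absolute value. Then $L$ has property (N).
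\end{corol}

If \eqref{sil} is used in place of Theorem \ref{main}, the same proofs give only versions in which the powers of $\log p$ and $\log X$ are replaced by powers of $\log\log p$ and $\log\log X$. We do not settle Question 1.

Theorem \ref{main} is proved by finding a basis of $L/F$ made of monomials of small degree in $O(\log n)$ of the generators. We choose a short tuple $u$ such that all generators are rational functions of $u$ of low degree, and reduce the conjugates of $u$ modulo a suitable small prime. The main point is that, for a majority of the conjugates, those with the same reduction form a coset of a subgroup, and this subgroup acts on their local ring. Invariant theory then controls that ring. The use of a small auxiliary prime is in the spirit of Minkowski's bound for finite linear groups and of Ogg's method for modular curves \cite{Ogg}.

In Sections \ref{groups} to \ref{cors}, the constants $C_1,C_2,\ldots$ and those implied by $\ll$ depend only on $e$.

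\section{Two lemmas on groups of finite exponent}\label{groups}
We use three known results.
\begin{itemize}
\item[(G1)] Only finitely many finite simple groups have exponent dividing $e$. This follows from the classification of finite simple groups and \cite{Jones}.
\item[(G2)] The generalized Fitting subgroup of a finite group, that is, the product of the Fitting subgroup and the components, contains its centralizer \cite[\S31]{Asch}.
\item[(G3)] A solvable linear group of degree $k$ over any field has derived length $O(\log 2k)$, with an absolute implied constant \cite{New}.
\end{itemize}

Let $\kappa$ be an algebraically closed field in which $e\neq0$. Let $H$ be a finite group of exponent dividing $e$, acting linearly on a $\kappa$-vector space $U$ of dimension $k$. For $0\ne y\in U$, let $\theta(H,y)$ be the least positive degree of an $H$-invariant form on $U$ that does not vanish at $y$.

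\begin{lemma}\label{inv}
We have $\theta(H,y)\le (2k)^{C_1}$.
\end{lemma}

\begin{proof}
We begin with two standard inequalities (compare \cite{CD}). For a subgroup $B\le H$,
\begin{equation}\label{index}
\theta(H,y)\le[H:B]\,\theta(B,y).
\end{equation}
Indeed, if $f$ is $B$-invariant and $f(y)\ne0$, then some elementary symmetric function of the translates $gf$, $g\in H/B$, does not vanish at $y$.

If $B$ is solvable of derived length $\lambda$, then
\begin{equation}\label{solv}
\theta(B,y)\le e^{\lambda}.
\end{equation}
This is clear for $\lambda=0$. Otherwise let $A$ be the last non-trivial term of the derived series. Some linear form $\varphi$ with $\varphi(y)\ne0$ is an eigenvector for $A$, and $\varphi^e$ lies in the space $I$ of $A$-invariant forms of degree $e$. So evaluation at $y$ is a non-zero vector $y'$ of the $B/A$-module $I^*$. Pulling back forms gives $\theta(B,y)\le e\,\theta(B/A,y')$, and \eqref{solv} follows by induction.

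By Maschke's theorem we may project $y$ to an irreducible summand of $U$. If this summand is imprimitive, we project further to a block and apply \eqref{index} to the stabilizer of the block. Repeating this costs a total factor of at most $k$. We may therefore assume that $H\subseteq{\rm GL}(U)$ is irreducible and primitive. By Clifford's theorem, $U$ is then isotypic for every normal subgroup. In particular, every abelian normal subgroup lies in the group $Z$ of scalars in $H$, and $|Z|\le e$.

We claim that the generalized Fitting subgroup $N$ of $H$ satisfies
\begin{equation}\label{fit}
\log|N|\ll\log 2k .
\end{equation}
The Fitting subgroup $N_0$ has class at most $2$. Otherwise the second last non-trivial term of its lower central series would be abelian, normal in $H$ and not central. Also $Z$ is the centre of $N_0$. Hence the elements of $N_0$ are eigenvectors for the conjugation action of $N_0$ on ${\rm End}(U)$, and different cosets of $Z$ give different characters. Thus $|N_0|\le ek^2$.

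Let $E$ be the product of the components of $H$, and let $s$ be their number. An irreducible $E$-submodule of $U$ is faithful, and it is a tensor product of $s$ modules of dimension at least $2$. So $2^s\le k$. The centre of $E$ lies in $Z$, and the central quotient of $E$ is a product of $s$ simple groups. Now \eqref{fit} follows from (G1).

Write $\nu(\Gamma)$ for the number of non-abelian composition factors of a group $\Gamma$. Take a chief series of $H$ passing through $N$. For each factor $W$ inside $N$, let $\Gamma_W$ be the image of $H$ in $\Aut(W)$. We show that $\nu(\Gamma_W)\ll\log|W|$, using that every prime power dividing $j!$ is at most $2^j$.

If $W=S^j$ with $S$ non-abelian simple, then $\Gamma_W\subseteq\Aut(S)\wr S_j$. Its image in $S_j$ has order at most $2^{ej}$, so $\log|\Gamma_W|\ll j$ by (G1). If $W=\mathbb F_\ell^{\,j}$ and $r\ne\ell$ is a prime, then a Sylow $r$-subgroup of $\Gamma_W$ is monomial over $\overline{\mathbb F}_\ell$, and so has order at most $(2e)^j$. Every non-abelian composition factor has order divisible by such a prime $r\mid e$. So again $\nu(\Gamma_W)\ll j$.

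Let $H_1$ be the kernel of $H\to\prod_W\Gamma_W$. Its image in $\Aut(N)$ acts trivially on the factors of a normal series, hence is nilpotent. By (G2), $H_1$ is solvable. Therefore
$$\nu(H)\le\sum_W\nu(\Gamma_W)\ll\log|N|\ll\log 2k.$$
By (G1), the product $a(H)$ of the orders of the non-abelian composition factors of $H$ satisfies $\log a(H)\ll\log 2k$.

Finally, every finite group $\Gamma$ has a solvable subgroup of index at most $a(\Gamma)$. We argue by induction on $|\Gamma|$, taking a minimal normal subgroup $A$. If $A$ is abelian, pull back a subgroup of $\Gamma/A$. Otherwise let $\Gamma'\ne\Gamma$ be the normalizer of a non-trivial Sylow subgroup of $A$. The Frattini argument gives $\Gamma=A\Gamma'$, so
$$[\Gamma:\Gamma']\,a(\Gamma')\le[A:A\cap\Gamma']\,|A\cap\Gamma'|\,a(\Gamma/A)=a(\Gamma),$$
and we apply the induction hypothesis to $\Gamma'$.

Choose such a subgroup $B\le H$. The lemma follows from \eqref{index}, \eqref{solv} and (G3).
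\end{proof}

\begin{lemma}\label{nil}
Let $\kappa$ be any field in which $e\neq 0$. Let $A$ be a finite-dimensional commutative local $\kappa$-algebra with residue field $\kappa$, whose maximal ideal $\mathfrak n$ is generated by $k\geq1$ elements. Suppose a finite group $H$ of exponent dividing $e$ acts on $A$ by $\kappa$-algebra automorphisms, with $A^H=\kappa$. Then $\mathfrak n^t=0$ for some $t\le k(2k)^{C_1}$.
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is algebraically closed and $\mathfrak n\neq0$. Write
$$\bigoplus_{j\geq 0}\mathfrak n^j/\mathfrak n^{j+1}={\rm Sym}(\mathfrak n/\mathfrak n^2)/J .$$
Taking invariants is exact and $\mathfrak n^H=0$, so $J$ contains all invariant forms of positive degree. By Lemma \ref{inv}, there is $D\le(2k)^{C_1}$ such that the forms of degree $D$ in $J$ have no non-trivial common zero. Among them is a regular sequence of length $\dim\mathfrak n/\mathfrak n^2\le k$. The quotient by this sequence vanishes in degree $kD$. Hence $\mathfrak n^{kD}=\mathfrak n^{kD+1}$, and so $\mathfrak n^{kD}=0$.
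\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
Let $L/F$, $n$ and $T$ be as in the theorem. We may assume $n\ge2$. The group $G=\Gal(L/F)$ has exponent dividing $e$. We will deduce the theorem from the following statement.

\begin{proposition}\label{basis}
There are $k\le3\log n$ elements $u_1,\ldots,u_k\in L$ of height at most $T$, and an integer $D\le T^e(2k)^{C_2}$, such that the monomials $u_1^{a_1}\cdots u_k^{a_k}$ with $0\le a_i<D$ span $L$ over $F$.
\end{proposition}

For a place $v$ of $L$, let $|\cdot|_v$ extend a standard absolute value of $\IQ$, and put $d_v=[L_v:\IQ_v]/[L:\IQ]$. For a vector $z$ over $L$, let $\|z\|_v$ be the maximum norm if $v$ is finite and the Euclidean norm otherwise. Exterior products are measured in their standard coordinates. For $z\ne0$ put
$$\hat h(z)=\sum_v d_v\log\|z\|_v .$$
This height is invariant under scaling and under $G$. It is subadditive on non-zero exterior products, by Hadamard's inequality. We shall also use that the $L$-span of the vectors $gz$, $g\in G$, has the same dimension as the $F$-span of the coordinates of $z$.

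For finite $v$, let $O_v\subset L$ be the valuation ring, $\pi_v$ a uniformizer and $\kappa_v$ the residue field. The \emph{weight} of $v$ is
$$\wt(v)=-d_v\log|\pi_v|_v=\frac{\log|\kappa_v|}{[L:\IQ]},$$
and the weight of a set of places is the sum of their weights. A prime $q>e$ is at most tamely ramified in the Galois closure of $L/\IQ$. Its ramification index and residue degree there are orders of cyclic groups of exponent dividing $e$. Hence
\begin{equation}\label{local}
|\kappa_v|\le q^e\quad\text{for }v\mid q,\qquad\text{and}\qquad\sum_{v\mid q}\wt(v)\ge\frac{\log q}{e}.
\end{equation}

Let $\mathcal A$ be the set of elements of $L$ of height at most $T$. It is stable under $G$. Starting from $V_0=F$, choose $u_{j+1}\in\mathcal A$ such that $V_{j+1}=V_j+u_{j+1}V_j$ has $F$-dimension at least $\frac32\dim V_j$, for as long as this is possible. The process stops after $k$ steps, with $1\le k\le3\log n$. Put $u=(u_1,\ldots,u_k)$ and $V=V_k$. Then
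\begin{equation}\label{folner}
\dim_F(V+\beta V)<\tfrac32\dim_F V\qquad\text{for all }\beta\in\mathcal A .
\end{equation}
In particular $V\cap\beta V\ne0$, so every $\beta\in\mathcal A$ lies in $F(u)$. Thus $L=F(u)$, and the $n$ points $gu$ are distinct.

Let $x\in L^k$ and $\beta\in L$. We call a finite place $v$ \emph{good for $(x,\beta)$} if $x\in O_v^k$ and there are $P,Q\in O_v[X_1,\ldots,X_k]$ with
$$Q(x)=1\qquad\text{and}\qquad P(gx)=(g\beta)\,Q(gx)\quad\text{for all }g\in G .$$
Here $g$ does not act on the coefficients of $P$ and $Q$. The next lemma plays the role of Siegel's lemma, but it does not involve the discriminant of $F$.

\begin{lemma}\label{good}
For $\sigma\in G$ and $\beta\in\mathcal A$, the finite places that are not good for $(\sigma u,\beta)$ have total weight at most $13kT$.
\end{lemma}

\begin{proof}
Since \eqref{folner} also holds for $\sigma V$, we may assume $\sigma=1$. Let $\mu_1=1,\mu_2,\ldots,\mu_m$ be a basis of $V$ consisting of squarefree monomials in $u$, so that $m\le2^k$. Consider the vectors
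$$w=(\mu_1,\ldots,\mu_m,-\beta\mu_1,\ldots,-\beta\mu_m),\qquad z=(0,\ldots,0,\mu_1,\ldots,\mu_m)$$
in $L^{2m}$. Both have height $\hat h$ at most $(k+1)T+\frac12\log 2m\le3kT$.

Let $Y$ be the $L$-span of the conjugates $gw$, let $r=\dim Y$, and put $s=2m-r$. By \eqref{folner} we have $r<3m/2$, so $r<3s$. Let $\omega$ be the exterior product of $r$ independent conjugates of $w$. Then $\hat h(\omega)\le3rkT$. As $Y$ is $G$-stable, each $g\omega$ is proportional to $\omega$.

The conjugates of $w$ and $z$ together span $L^{2m}$, because the $\mu_i$ are independent over $F$. So there are conjugates $z_1,\ldots,z_s$ of $z$ that form a basis of $L^{2m}/Y$. Each $\omega\wedge z_i$ is proportional to a conjugate of $\omega\wedge z$. Hence $\omega\wedge z\neq 0$ and $\hat h(\omega\wedge z_i)=\hat h(\omega\wedge z)$. Hadamard's inequality in the quotient space gives, at every place,
$$\frac{\|\omega\wedge z_1\wedge\cdots\wedge z_s\|_v}{\|\omega\|_v}\le\prod_{i=1}^s\frac{\|\omega\wedge z_i\|_v}{\|\omega\|_v}.$$
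The numerator on the left is the absolute value of a non-zero element of $L$. The product formula therefore gives $-\hat h(\omega)\le s\,(\hat h(\omega\wedge z)-\hat h(\omega))$. It follows that
$$\sum_v d_v\log\frac{\|\omega\|_v\|z\|_v}{\|\omega\wedge z\|_v}\le\hat h(z)+\frac{\hat h(\omega)}{s}\le12kT .$$
All terms of this sum are non-negative, and a positive term at a finite place $v$ is at least $\wt(v)$. Moreover, the places with $u\notin O_v^k$ have weight at most $kT$. So outside a set of weight at most $13kT$ we have $u\in O_v^k$, $\|z\|_v=1$ and $\|\omega\wedge z\|_v=\|\omega\|_v$.

At such a place, a basis of $Y\cap O_v^{2m}$ together with $z$ extends to a basis of $O_v^{2m}$. Hence there is a linear form with coefficients $a_1,\ldots,a_m,b_1,\ldots,b_m\in O_v$ that vanishes on $Y$ and equals $1$ at $z$. This says that
$$\sum_i a_i\,g\mu_i=(g\beta)\sum_i b_i\,g\mu_i\quad(g\in G),\qquad\sum_i b_i\mu_i=1,$$
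so $v$ is good for $(u,\beta)$.
\end{proof}

We say that $v$ \emph{links} $\sigma,\tau\in G$ if it is good for the $2k$ pairs $(\sigma u,\tau u_i)$ and $(\tau u,\sigma u_i)$, $1\le i\le k$. By Lemma \ref{good}, the places that fail to link a given pair have weight at most $26k^2T$. By \eqref{local} and Chebyshev's estimate, the places above the primes $q$ with $e<q\le C_3k^2T$ have weight more than $52k^2T$, for a suitable $C_3$. By averaging, one of these places links more than half of the pairs in $G\times G$.

Fix such a place $v$, and write $\pi=\pi_v$ and $\kappa=\kappa_v$. Then $|G|$ is invertible in $O_v$, and
\begin{equation}\label{kappa}
|\kappa|\le(C_3k^2T)^e .
\end{equation}
Also fix $\sigma_0\in G$ such that the set $S$ of elements linked to $\sigma_0$ satisfies $|S|>n/2$.

For $\sigma\in G$ with $\sigma u\in O_v^k$, define
$$H_\sigma=\{g\in G\mid g\sigma u\in O_v^k,\ \ g\sigma u\equiv\sigma u \bmod\pi\}.$$
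Let $\cO_\sigma$ be the ring of functions $H_\sigma\to O_v$ of the form $g\mapsto P(g\sigma u)$, with $P\in O_v[X_1,\ldots,X_k]$. It is a finitely generated $O_v$-module.

All values of a function $f\in\cO_\sigma$ are congruent modulo $\pi$. If they are units, the identity $\prod_{g\in H_\sigma}(f-f(g))=0$ shows that $f$ is invertible in $\cO_\sigma$. So $\cO_\sigma$ is a local ring with residue field $\kappa$. Its maximal ideal consists of the functions with values in $\pi O_v$, and it is generated by $\pi$ and the $k$ functions $g\mapsto g\sigma u_i-\sigma u_i$.

\begin{lemma}\label{major}
The set $H=H_\sigma$ and the ring $\cO=\cO_\sigma$ do not depend on $\sigma\in S$. Moreover, $H$ is a subgroup of $G$, and $\cO$ is stable under right translation by $H$.
\end{lemma}

\begin{proof}
Suppose $v$ links $\sigma$ and $\tau$, and let $P,Q$ be the polynomials belonging to $(\sigma u,\tau u_i)$. For $g\in H_\sigma$ we have $Q(g\sigma u)\equiv1 \bmod \pi$, and so
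$$g\tau u_i=\frac{P(g\sigma u)}{Q(g\sigma u)}\equiv P(\sigma u)=\tau u_i\pmod\pi .$$
Thus $H_\sigma\subseteq H_\tau$. Since the denominator is invertible in $\cO_\sigma$, the function $g\mapsto g\tau u_i$ on $H_\sigma$ lies in $\cO_\sigma$. By symmetry, $H_\sigma=H_\tau$ and $\cO_\sigma=\cO_\tau$. Taking $\tau=\sigma_0$ proves the first assertion.

Now let $\eta\in H$. As $|S|>n/2$, there is $\sigma\in S$ with $\eta\sigma\in S$. Since $\eta\in H_\sigma$, we have $\eta\sigma u\equiv\sigma u \bmod \pi$. Therefore $g\in H_{\eta\sigma}$ if and only if $g\eta\in H_\sigma$. This means that $H\eta=H$. As $H$ is finite and contains $1$, it is a subgroup.

Finally, right translation by $\eta$ sends the function $g\mapsto P(g\sigma u)$ to $g\mapsto P(g\eta\sigma u)$. So it maps $\cO=\cO_\sigma$ onto $\cO_{\eta\sigma}=\cO$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basis}]
The $H$-invariant elements of $\cO$ are the constant functions. Since $|H|$ is invertible in $O_v$, it follows that $(\cO/\pi\cO)^H=\kappa$. By Lemma \ref{nil}, the maximal ideal $\mathfrak m$ of $\cO$ satisfies
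\begin{equation}\label{power}
\mathfrak m^t\subseteq\pi\cO\qquad\text{for some }t\le k(2k)^{C_1}.
\end{equation}

Let $Z=HS\subseteq G$. Let $R$ be the ring of functions on $Z$ of the form $g\mapsto P(gu)$, with $P\in O_v[X_1,\ldots,X_k]$. For $\sigma\in S$, the coset $H\sigma$ consists of all $g$ for which $gu$ is integral at $v$ and congruent to $\sigma u$. So points $gu$ from different cosets have different reductions, and their ideals in $O_v[X_1,\ldots,X_k]$ are comaximal. By the Chinese remainder theorem, $R$ is the direct product of its restrictions to the cosets. The restriction to $H\sigma$ is a copy of $\cO_\sigma=\cO$.

The polynomial $X_i^{|\kappa|}-X_i$ takes values in $\pi O_v$ on $O_v^k$, so its image in each factor lies in $\mathfrak m$. By \eqref{power}, the monic polynomial $(X_i^{|\kappa|}-X_i)^t$ has image zero in $R/\pi R$. Hence the monomials with all exponents less than $t|\kappa|$ span $R/\pi R$. By Nakayama's lemma they span $R$.

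The points $gu$ are distinct, so $R$ has rank $|Z|>n/2$. Consequently the values of these monomials at $u$ span an $F$-subspace $W\subseteq L$ of dimension more than $n/2$.

The products $xy$ with $x,y\in W$ span $L$. Otherwise a non-zero $F$-linear form $\lambda$ on $L$ would vanish on all of them. Then $W$ would be totally isotropic for the non-degenerate bilinear form $\lambda(xy)$, which forces $\dim W\le n/2$. We can therefore take $D=2t|\kappa|$, and the bound for $D$ follows from \eqref{kappa} and \eqref{power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We finish with a determinant estimate, as in \cite{Sil}. Choose a basis $\mu=(\mu_1,\ldots,\mu_n)$ of $L/F$ among the monomials of Proposition \ref{basis}. Then $\hat h(\mu)\le kDT+\frac12\log n$. Put $\Theta=\det(g\mu_j)\ne0$. At an infinite place $w$ of $L$ we have $|\Theta|_w\le\prod_g\|g\mu\|_w$.

Let $w$ lie above a prime $\mathfrak p$ of $F$. Choose $\xi\in L^*$ such that $\xi\mu$ has norm $1$ at all places above $\mathfrak p$. The basis $\xi\mu$ is integral at $\mathfrak p$, so its discriminant $N_{L/F}(\xi)^2\Theta^2$ is divisible by $\Delta_{L/F}$ there. Since $|g\xi|_w=\|g\mu\|_w^{-1}$, we get
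$$|\Theta|_w^2\le|\Delta_{L/F}|_w\prod_{g\in G}\|g\mu\|_w^2 ,$$
where $|\Delta_{L/F}|_w$ is the absolute value of a local generator. The product formula now yields $0\le-n\,\delta(L/F)+2n\,\hat h(\mu)$. Therefore
$$\delta(L/F)\le2kDT+\log n\le T^{e+1}(2k)^{C_2+1}+\log n .$$
As $k\le3\log n$, the theorem follows.
\end{proof}

\section{Proofs of Theorem \ref{crit}, Corollary \ref{cor1} and Corollary \ref{cor2}}\label{cors}
In this section and the next we fix $T\ge1$ and take an irrational $\alpha\in L$ with $h(\alpha)\le T$. Let $M$ be the Galois closure of $\IQ(\alpha)$. It is generated by numbers of height at most $T$, so Theorem \ref{main} applies to $M/F$ for every subfield $F$. By Northcott's theorem, it suffices in each case to bound $[M:\IQ]$ independently of $\alpha$.

\begin{proof}[Proof of Theorem \ref{crit}]
Theorem \ref{main} gives $\gamma(M)\le CT^{e+1}$. By hypothesis, this leaves finitely many possibilities for $M$.
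\end{proof}

The next lemma is a case of \cite[Proposition 2.1]{Kala}, where it is attributed to Castillo \cite{Cas}. We include a short proof.

\begin{lemma}\label{fin}
Only finitely many Galois extensions of $\IQ$ of exponent dividing $e$ are unramified outside a given finite set of primes.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Galois group of their compositum. By Hermite's theorem, every open subgroup of $\Gamma$ has finitely many open subgroups of each index. By Wilson's theorem on compact torsion groups \cite{Wil}, $\Gamma$ has a finite series of closed normal subgroups in which each factor is a pro-$\ell$ group or a Cartesian product of isomorphic finite simple groups.

Consider the top factor. In the second case it is finite by the property just noted. In the first case it is finitely generated, hence finite by Zelmanov's solution of the restricted Burnside problem \cite{Zel}. So the next term of the series is open, and we continue downwards. Thus $\Gamma$ is finite.
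\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $c=1/(2C)$. Let $p\ge3$ be a prime that ramifies in $M$ and satisfies the hypothesis. Let $F\subsetneq M$ be the subfield fixed by $I_p$. Then $p$ is unramified in $F$, so every prime of $M$ above $p$ has ramification index at least $2$ over $F$. Considering the different gives $\delta(M/F)\ge\frac12\log p$.

On the other hand, $\log2[M:F]\le2(\log p)^c$. By Theorem \ref{main},
$$\tfrac12\log p\le2^CC\,T^{e+1}(\log p)^{1/2}.$$
So $M$ is unramified outside a finite set of primes independent of $\alpha$, and Lemma \ref{fin} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The compositum has exponent dividing $e$. Its group $I_p$ embeds in the product of the groups $\Gal(K_m/\IQ)$ for which $p$ ramifies in $K_m$. So Corollary \ref{cor1} applies. For the last assertion, pass to the Galois closures, whose degrees divide $d!$, and take $c'=c(d!)/2$.
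\end{proof}

\section{Answer to Question 3}
We now use Theorem \ref{main} with $F=\IQ$, and bound the order of $G=\Gal(M/\IQ)$ by group theory. Implied constants may depend on $e$, $j$ and $d$.

\begin{proof}[Proof of Corollary \ref{cor3}]
Let $s$ be the number of primes ramified in $M$, and let $p$ be the largest. By the Kronecker--Weber theorem, the abelianization of $G$ is generated by $s+1$ elements. Since $G$ is nilpotent, the same holds for $G$. The lower central series then gives $\log2|G|\ll s^j$. Hence
$$\tfrac12\log p\le\delta(M/\IQ)\ll T^{e+1}s^{jC}.$$
If $p$ is large, then $s\le(\log p)^c$. With $c=1/(2jC)$ we conclude that $p$ is bounded. Therefore $s$ and $|G|$ are bounded.
\end{proof}

\begin{lemma}\label{count}
Let $M\subseteq\IQ^{(d)}$ be a finite Galois extension of $\IQ$ with group $G$. Let $t$ be the number of normal subgroups of $G$ of index at most $(d!)^2$. Then $\log2|G|\le(2t)^{A}$, where $A$ depends only on $d$.
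\end{lemma}

\begin{proof}
The group $G$ is a quotient of a subdirect product $\tilde G$ of finitely many groups $G_a\subseteq S_d$. Choose chief series $G_a=N_{a,0}\supseteq\cdots\supseteq N_{a,l}=1$ of a common length $l\ll1$, allowing repetitions. Put $\tilde N_i=\tilde G\cap\prod_aN_{a,i}$.

As a group with operators $\tilde G$, the quotient $\tilde N_i/\tilde N_{i+1}$ is a subdirect product of some of the simple operator groups $N_{a,i}/N_{a,i+1}$. So it is isomorphic to a direct product of some of them, and the same holds for its quotients. Let $N_i$ be the image of $\tilde N_i$ in $G$. Then $N_i/N_{i+1}$ is a direct product of minimal normal subgroups $W$ of $G/N_{i+1}$. Each has order at most $d!$, and its centralizer in $G$ has index at most $d!$.

Let $\lambda_i$ be the composition length of $G/N_i$. The non-abelian factors $W$ have distinct centralizers, so there are at most $t$ of them. The abelian ones fall into $O(t)$ isomorphism classes of $G$-modules, and $N_i$ acts trivially on them. By the inflation--restriction sequence, the multiplicity of such a module $W$ is at most
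$$\dim\Hom_G(N_i,W)\le\dim H^1(G,W)+\dim H^2(G/N_i,W),$$
with dimensions taken over the prime field.

A $1$-cocycle $G\to W$ is determined by the associated homomorphism from $G$ to $W\rtimes(G/C_G(W))$. The latter group has order at most $(d!)^2$, so there are $O(t)$ cocycles.

A composition series of $G/N_i$ gives a presentation with $O(\lambda_i^2)$ relations. As generators take lifts of all elements of the composition factors. As relations take the multiplication tables and the conjugates of lower generators by higher ones. Hence $\dim H^2(G/N_i,W)\ll\lambda_i^2$.

Altogether $\lambda_{i+1}-\lambda_i\ll t(t+\lambda_i^2)$. Since $\lambda_0=0$, $l\ll1$ and $\log|G|\ll\lambda_l$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
Take $e=d!$ and $c=1/(2AC)$. Put $\rho=\delta(M/\IQ)$, and let $t$ be as in Lemma \ref{count}. Every subfield of $M$ of degree at most $(d!)^2$ has discriminant at most $\exp((d!)^2\rho)$ in absolute value. So if $\rho$ is large, then $t\ll\rho^c$. Theorem \ref{main} and Lemma \ref{count} give
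$$\rho\ll T^{e+1}t^{AC}\ll T^{e+1}\rho^{1/2}.$$
Thus $\rho$ is bounded. Then $t$ is bounded, and so is $|G|$.
\end{proof}

\section{Some remarks on the shape of Theorem \ref{main}}\label{remarks}
The exponent of $\log2n$ cannot be less than $1$, whatever power of $T$ is allowed. Let $p_1,\ldots,p_m$ be the first $m$ primes and $L=\IQ(\sqrt{p_1},\ldots,\sqrt{p_m})$. Then $n=2^m$ and we can take $T\ll\log2m$, while $\delta(L/\IQ)\ge\frac12\sum_i\log p_i\gg m$. So the polylogarithmic dependence on $n$ is best possible apart from the value of the exponent. We do not know whether the exponent $1$ is admissible.

The hypothesis of finite exponent cannot be dropped. Let $\ell$ be an odd prime and $p$ a prime with $\frac12\exp(\ell)<p\le\exp(\ell)$. The Galois extension $L=\IQ(\zeta_\ell,p^{1/\ell})$ has degree $n=\ell(\ell-1)$ and is generated by two numbers of height at most $1$. Yet $\delta(L/\IQ)\ge\frac12\log p\gg\sqrt n$.

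If $\Gal(L/F)$ is solvable of derived length at most $\lambda$, then \eqref{solv} can replace Lemma \ref{inv}, and (G1)--(G3) are not needed. We get $t\le ke^\lambda$ in \eqref{power}, and hence
$$\delta(L/F)\ll_{e,\lambda}T^{e+1}(\log2n)^{2e+2}.$$
For example, if $\alpha\in\IQ^{(3)}$ and the Galois closure $M$ of $\IQ(\alpha)$ has degree $n$, then
$$\delta(M/\IQ)\ll(1+h(\alpha))^{7}(\log2n)^{14}.$$

Finally, Theorem \ref{main} restricts any counterexample to Question 1. The Galois closures $M$ of its elements of bounded height must satisfy $\delta(M/F)\ll(\log2[M:F])^C$ for all subfields $F$ at once. Our method does not exclude such fields.

\end{document}
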